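\documentclass[onecolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ER}{\mathcal{E}_R}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Exact Core Selection and Ferromagnetic-to-Cyclic Transition of Half-Quantum Vortices in a Biaxial Nematic Spin-2 Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically the lowest-energy core of the simplest half-quantum vortex in a biaxial nematic spin-2 condensate, at strong and at weak quadratic Zeeman shift. The mean-field energy is minimized over all five spinor components with no assumption of symmetry. We prove that the core is exactly ferromagnetic above an explicit shift, and that it becomes cyclic as the shift vanishes for every positive spin interaction. For weak spin interaction we solve the transition between the two. It is continuous, and occurs at an exponentially small shift whose exponent we calculate. We also obtain the leading energy splitting between the threefold and twofold cores, which simulations have found to be nearly degenerate.
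\end{abstract}

\maketitle

The topology of an order parameter decides which vortices can exist, but not what is found inside them. In a multicomponent superfluid the core may fill with a phase that is absent from the bulk, and it may undergo transitions of its own. Such transitions are well known in $^3$He-$B$~\cite{salomaa}, and the filled cores of half-quantum vortices (HQVs) have been imaged in spin-1 Bose-Einstein condensates (BECs)~\cite{seo}. Competing cores differ in symmetry but share the same divergent flow energy, so choosing between them has mostly been a numerical task.

The competition is especially rich in the biaxial nematic (BN) phase of a spin-2 BEC, whose vortices are non-Abelian~\cite{review}. For its simplest HQV, Kobayashi, Kawaguchi, and Ueda numerically found ferromagnetic (FM), uniaxial nematic, and triangular cyclic cores~\cite{tiling}. Borgh and Ruostekoski computed the core phase diagram in a rotating trap at a fixed negative quadratic Zeeman shift~\cite{BR}. Besides a depleted core, they obtained a FM core $(\alpha)$, a cyclic core $(\beta)$, and a twofold core $(\gamma)$ that can be nearly degenerate with $(\beta)$. They attributed the change from $(\alpha)$ to $(\beta)$ to the crossing of two healing lengths. Vortices with filled cores have since been created in spin-2 $^{87}$Rb~\cite{xiao}, and related HQVs have been computed for the $^3P_2$ superfluid of neutron stars~\cite{masaki,KN}. To our knowledge, no boundary between the spin-2 cores has been derived analytically, and none of the cores has been shown to be a global energy minimum. Rigorous results exist for two-component fields, where the minimizing HQV is known to have a filled core~\cite{ABM}.

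Here we find the global minimum of the five-component problem at strong and at weak Zeeman shift. We first prove that the $\SO(5)$-symmetric part of the energy is minimized by a vortex with only two components. The remaining terms then select an orientation of these components in spin space. Between the core and the Zeeman length the orientation can change at a logarithmically small cost, which we calculate. This gives the core spinor, the order of the $(\alpha)$-$(\beta)$ transition, and its location. At weak shift the healing-length criterion is replaced by a different law. Complete proofs are given in the Supplemental Material.

We consider a straight vortex in a condensate of uniform bulk density $n_0$, with wave function $\Psi=(\psi_2,\psi_1,\psi_0,\psi_{-1},\psi_{-2})^T$. The interaction and Zeeman energy density is~\cite{review,BR}
\[
\frac{c_0}{2}n^2+\frac{c_2}{2}|\FF|^2+\frac{c_4}{10}|\Theta|^2+q\,\Psi^\dagger\hat F_z^2\Psi ,
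\]
where $n=\Psi^\dagger\Psi$, $\FF=\Psi^\dagger\hat\FF\Psi$, and $\Theta=2\psi_2\psi_{-2}-2\psi_1\psi_{-1}+\psi_0^2$ is the singlet amplitude. The linear Zeeman shift is zero and the magnetization is unconstrained. We work in the polar regime $c_4<0$, $c_2>c_4/20$, $c_n\equiv c_0+c_4/5>0$, and take $q<0$, so that the bulk is BN. For atomic mass $M$, the singlet and Zeeman lengths $\xi_A=\hbar/\sqrt{2M|c_4|n_0}$ and $\xi_q=\hbar/\sqrt{2M|q|}$ define
\[
\Lambda=\ln\frac{\xi_q}{\xi_A}=\frac12\ln\frac{|c_4|n_0}{|q|}.
\]
We use units with $\hbar^2/2M=n_0=\xi_A=1$. After subtracting the chemical-potential term and a constant, the energy per unit length in a disc $B_R$ of radius $R$ is
\begin{equation}
E=\int_{B_R}\left(|\nabla\Psi|^2+V\right),\qquad
V=W_{\kappa_0}+\frac{c_2}{2}|\FF|^2+|q|Z,\qquad
W_\kappa=\frac{c_n}{2}(n-1)^2+\kappa S^2 .
\label{E}
\end{equation}
Here $\kappa_0=|c_4|/10$, $S=(n^2-|\Theta|^2)^{1/2}$, and $Z=3|\psi_1|^2+4|\psi_0|^2+3|\psi_{-1}|^2$. The HQV, labeled $(1/2,\sigma)$ in Ref.~\cite{BR}, is imposed by setting $\Psi=(1,0,0,0,e^{i\phi})^T/\sqrt2$ on the rim, where $\phi$ is the azimuthal angle. A minimizer always means a global minimizer under this condition alone, and $E_{\min}$ is its energy.

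Our reference problem is the HQV of a binary mixture,
\begin{equation}
\ER(\kappa)=\min E^{(2)}_\kappa,\qquad
E^{(2)}_\kappa[\psi_+,\psi_-]=\int_{B_R}\left(|\nabla\psi_+|^2+|\nabla\psi_-|^2+W_\kappa\right),
\label{two}
\end{equation}
with $n=|\psi_+|^2+|\psi_-|^2$, $S^2=(|\psi_+|^2-|\psi_-|^2)^2$, and $(\psi_+,\psi_-)=(1,e^{i\phi})/\sqrt2$ on the rim. The gradient energy and $W_\kappa$ have the $\SO(5)$ symmetry that underlies the degeneracy of the nematic phases~\cite{uchino}. One might expect a vortex to lower these terms by escaping into the three additional components. We show that it cannot: for every $\kappa>0$, every $R$, and every smooth $\Psi$ with the given rim values,
\begin{equation}
\int_{B_R}\left(|\nabla\Psi|^2+W_\kappa\right)\ge\ER(\kappa).
\label{key}
\end{equation}
The proof replaces the five-dimensional nematic director by a single phase without raising the energy.

Together with the pointwise bound $0\le4S^2-|\FF|^2\le\frac{16}{3}nZ$, this gives our first result, which involves no limit.

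\medskip
\noindent(I) \emph{If}
\begin{equation}
|q|>\tfrac83\,c_2n_0 ,
\label{FM}
\end{equation}
\emph{then $E_{\min}=\ER(\kappa_0+2c_2)$ for every $R$, and every minimizer has the form $(\psi_+,0,0,0,\psi_-)^T$ with $\psi_+>0$.}
\medskip

The core, where $\psi_-=0$, is therefore filled and exactly FM. For $c_2\le0$ this holds at every $q<0$.

For $c_2>0$ the magnetization of this core costs energy. It can be reduced by an $\SO(5)$ rotation that is not a spin rotation,
\begin{equation}
\Psi^\theta=\left(\psi_+\cos\theta,\;-\psi_-\sin\theta,\;0,\;\psi_+\sin\theta,\;\psi_-\cos\theta\right)^T .
\label{family}
\end{equation}
The nonzero components have the windings of the numerical fit in Ref.~\cite{tiling}. The rotation preserves $n$ and $\Theta$, while
\[
|\FF|=h(\theta)S,\qquad h(\theta)=3\cos^2\theta-1,\qquad 0\le\theta\le\theta_c=\arccos(1/\sqrt3).
\]
The core spinor $(\cos\theta,0,0,\sin\theta,0)^T$ is FM at $\theta=0$ and cyclic at $\theta=\theta_c$. The Zeeman energy requires the rotation to be undone by the distance $\xi_q$. Undoing it linearly in $\ln r$ costs $2\pi\theta^2/\Lambda$. Our main result is that no other configuration does better.

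\medskip
\noindent(II) \emph{Fix $c_0$ and $c_4$, and take any sequence of parameters with $\Lambda\to\infty$, $R\ge\xi_q$, and $c_2\ge0$ bounded. Then}
\begin{equation}
E_{\min}=\min_{0\le\theta\le\theta_c}\left\{\ER\!\left(\kappa_0+\frac{c_2}{2}h(\theta)^2\right)+\frac{2\pi\theta^2}{\Lambda}\right\}+o\!\left(\frac1\Lambda\right).
\label{main}
\end{equation}
\emph{After translation, a subsequence of any sequence of minimizers converges uniformly on bounded sets to $\Psi^\theta$ with constant $\theta$, up to a global phase and spin rotation. The limiting $\psi_\pm$ solve the two-component Gross-Pitaevskii equations with $\kappa=\kappa_0$, with $\psi_+>0$ and with $\psi_-$ of unit winding. If $c_2\Lambda\to\infty$, and in particular for every fixed $c_2>0$, then $\theta=\theta_c$.}
\medskip

As $q\to0^-$ the core is thus decided by the sign of $c_2$ alone, whatever the ratio of the healing lengths. The threefold structure also follows. The singlet-trio amplitude~\cite{BR} of Eq.~\eqref{family} is
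\[
n^{3/2}A_{30}=\tfrac{3\sqrt6}{2}\sin^2\theta\cos\theta\,\left(\psi_+^3+\psi_-^3\right),
\]
so the interference term in $|A_{30}|^2$ goes through three periods around the vortex whenever $\theta>0$.

The transition takes place when $c_2\Lambda$ is of order $|c_4|$. To describe it we need one number from the binary mixture. Its core energy $Q(\kappa)=\lim_{R\to\infty}[\ER(\kappa)-\pi\ln R]$ is concave, and so is differentiable at $\kappa_0$ except for at most countably many ratios $c_4/c_0$, which we exclude in (III). The number $w=2\kappa_0Q'(\kappa_0)/\pi$ is the fraction of the potential energy of the vortex stored in $\kappa_0S^2$. It satisfies $0<w\le1$, and $w\to1$ for $|c_4|/c_0\to0$, the limit appropriate to alkali-metal atoms.

\medskip
\noindent(III) \emph{If, in addition, $15wc_2\Lambda/|c_4|\to\lambda<\infty$, then}
\begin{equation}
E_{\min}=\ER(\kappa_0)+\frac{2\pi}{\Lambda}\min_{0\le\theta\le\theta_c}\left[\theta^2+\frac{\lambda}{12}h(\theta)^2\right]+o\!\left(\frac1\Lambda\right).
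\label{landau}
\end{equation}
\emph{For $\lambda\le1$ the limiting core has $\theta=0$. For $\lambda>1$ its angle is the unique root in $(0,\theta_c)$ of}
\begin{equation}
4\theta=\lambda\,(3\cos^2\theta-1)\sin2\theta .
\label{eos}
\end{equation}

The transition is continuous in this limit, with $\theta^2\simeq\frac{6}{13}(\lambda-1)$ near threshold. The spin per atom at the center, $h(\theta)$, falls from $2$ toward $0$, while a fraction $\sin^2\theta$ of the atoms there enters an $|m|=1$ sublevel. A core intermediate between FM and cyclic has also been seen numerically in the $^3P_2$ model~\cite{KN}. The phase boundary $\lambda=1$ reads
\begin{equation}
|q_c|=|c_4|n_0\exp\left\{-\frac{2|c_4|}{15\,w\,c_2}\,[1+o(1)]\right\},\qquad c_2\to0^+ .
\label{qc}
\end{equation}
For $\lambda>1$ the lowest two-component vortex is a saddle point, so it does not survive as a metastable state. The healing-length estimate~\cite{BR} places the boundary at $c_2\sim|c_4|$. Equation~\eqref{qc} shows that it moves to $c_2\simeq|c_4|/(15w\Lambda)$ as the shift is reduced.

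The same method resolves the competition between $(\beta)$ and $(\gamma)$. The parametrization of the $(\gamma)$ core in Ref.~\cite{BR} has $\psi_{\pm1}=0$. Let $E_\gamma$ be the lowest energy of all states with this property. For fixed $c_2>0$ we find
\begin{equation}
E_\gamma-E_{\min}=\frac{\pi^3/4-2\pi\theta_c^2+o(1)}{\Lambda}\simeq\frac{2.02}{\Lambda}.
\label{split}
\end{equation}
The threefold core is strictly lower at weak shift. The splitting is independent of the interactions at leading order and is small compared with the flow energy $\pi\ln R$, which suggests a reason for the near degeneracy found numerically.

For $^{87}$Rb, $c_2\simeq0.01c_0\simeq2|c_4|$~\cite{widera,BR}. Result (I) then guarantees a FM core for $|q|\gtrsim0.03c_0n_0$, and (II) gives a cyclic core as $q\to0^-$, so the core can be changed through the Zeeman shift alone. At this ratio $c_2/|c_4|$, however, Eq.~\eqref{qc} is not quantitative, and we have only the upper bound on $|q_c|$ given by Eq.~\eqref{FM}. Our results also leave out the inhomogeneity of a trap and the quantum fluctuations that compete with very small shifts~\cite{uchino}.

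In conclusion, we have identified the lowest-energy core of the BN half-quantum vortex at strong and weak Zeeman shift, without an ansatz, and have solved the core transition for weak spin interaction. Equation~\eqref{eos} predicts sublevel populations that could be measured by Stern-Gerlach imaging. The proof of Eq.~\eqref{key} does not depend on the number of components, so it also applies to other condensates with a polar order parameter and $\SO(N)$ symmetry.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

\noindent We first decompose the order parameter and prove Eq.~\eqref{key} and result (I). We then locate the core, derive matching upper and lower bounds for (II), and deduce (III) and Eq.~\eqref{split}. Since $V\ge0$, minimizers exist by the direct method. They solve $\nabla^2\Psi=\partial V/\partial\Psi^\dagger$, an elliptic system with polynomial nonlinearity, and so are smooth up to the rim and real analytic inside.

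\section*{Decomposition of the order parameter}

The spinors fixed by time reversal, $\bar\Psi_m=(-1)^m\psi_{-m}^*$, form a real space $\mathbb{R}^5$. In an orthonormal basis of this space $\Theta=\Psi\cdot\Psi$, and the spin matrices are imaginary and antisymmetric. Removing half the phase $\chi$ of $\Theta$ makes the real and imaginary parts of $\Psi$ orthogonal. Hence
\begin{equation}
\Psi=e^{i\chi/2}(a\,\dd+ib\,\ee)=f\zeta+ge^{i\chi}\bar\zeta ,
\label{dec}
\end{equation}
where $\dd,\ee\in\mathbb{R}^5$ are orthonormal, $a\ge b\ge0$, and
\[
f=\frac{a+b}{\sqrt2},\qquad g=\frac{a-b}{\sqrt2},\qquad \zeta=e^{i\chi/2}\,\frac{\dd+i\ee}{\sqrt2}.
\]
In these variables
\[
n=f^2+g^2,\qquad S=f^2-g^2=2ab,\qquad \Theta=2fge^{i\chi},\qquad \FF=S\,\zeta^\dagger\hat\FF\zeta .
\]
Thus $|\FF|=h_PS$, where $h_P=|\zeta^\dagger\hat\FF\zeta|\le2$ depends only on the plane $P$ spanned by $\dd$ and $\ee$. The numbers $a,b$ are singular values, so $f,g$ are Lipschitz functions of $\Psi$. Where $g>0$, the phase $\chi$ and the director $\pm\dd$ are smooth, and $\dd$ reverses around a loop exactly when $\chi$ has odd winding. Where $S>0$, the spinor $\zeta=(f\Psi-ge^{i\chi}\bar\Psi)/S$ is smooth.

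Put $\mathbf p=\nabla\chi/2$ and $\mathbf A=\ee\cdot\nabla\dd$, and let $\nabla'$ denote the part of a derivative orthogonal to $P$. Differentiating Eq.~\eqref{dec} gives
\[
|\nabla\Psi|^2=|\nabla f|^2+|\nabla g|^2+f^2|\mathbf p-\mathbf A|^2+g^2|\mathbf p+\mathbf A|^2+a^2|\nabla'\dd|^2+b^2|\nabla'\ee|^2 .
\]
Subtracting $2g^2(|\mathbf p|^2+|\nabla\dd|^2)$ from the last four terms leaves
\[
2ab\,|\mathbf p-\mathbf A|^2+(2ab-b^2)|\nabla'\dd|^2+b^2|\nabla'\ee|^2 .
\]
Since $a\ge b$ and $|\nabla\zeta|^2=|\mathbf p-\mathbf A|^2+\frac12|\nabla'\dd|^2+\frac12|\nabla'\ee|^2$, we obtain
\begin{equation}
|\nabla\Psi|^2\ge|\nabla f|^2+|\nabla g|^2+\tfrac12g^2|\nabla\chi|^2+2g^2|\nabla\dd|^2+(f-g)^2|\nabla\zeta|^2 .
\label{grad}
\end{equation}
The same holds for each directional derivative. It remains true almost everywhere on the sets $b=0$ and $g=0$ if the undefined terms are dropped. On the first set this is because $\nabla(b\ee)=0$ almost everywhere. On the second, only $|\nabla f|^2+|\nabla g|^2$ is kept.

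Let $P_0$ be the real plane of the $m=\pm2$ sublevels. Any plane $P$ has an orthonormal basis $\cos\theta_i\,\uu_i+\sin\theta_i\,\vv_i$ $(i=1,2)$, with orthonormal $\uu_i\in P_0$, orthonormal $\vv_i\perp P_0$, and principal angles $\theta_i\in[0,\pi/2]$. The operator $\hat F_z$ preserves $P_0$ and its complement, and has norm $1$ on the latter. Therefore
\begin{equation}
h_P\ge|\zeta^\dagger\hat F_z\zeta|=|2\cos\theta_1\cos\theta_2+j\sin\theta_1\sin\theta_2|,\qquad |j|\le1 ,
\label{Fz}
\end{equation}
where $j=\pm i\,\vv_1\cdot\hat F_z\vv_2$. We draw two consequences.

First, $h_P^2\ge4\cos^2\theta_1\cos^2\theta_2-4\sin\theta_1\sin\theta_2\ge4-4(\sin\theta_1+\sin\theta_2)^2$. Let $\dd_\perp,\ee_\perp$ be the parts of $\dd,\ee$ orthogonal to $P_0$. They satisfy $|\dd_\perp|^2+|\ee_\perp|^2=\sin^2\theta_1+\sin^2\theta_2$ and $|\dd_\perp||\ee_\perp|\ge\sin\theta_1\sin\theta_2$, and
\begin{equation}
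Z\ge3\left(a^2|\dd_\perp|^2+b^2|\ee_\perp|^2\right).
\label{Z}
\end{equation}
By the Cauchy-Schwarz inequality, $nZ\ge3a^2b^2(|\dd_\perp|+|\ee_\perp|)^2\ge\frac34S^2(\sin\theta_1+\sin\theta_2)^2$. Hence
\begin{equation}
0\le4S^2-|\FF|^2\le\tfrac{16}{3}nZ .
\label{alg}
\end{equation}

Second, define $\theta_P\ge0$ by $2\theta_P^2=\theta_1^2+\theta_2^2$. Then
\begin{equation}
h_P\ge h(\theta_P)\qquad\text{if }\theta_P\le\theta_c .
\label{geo}
\end{equation}
To see this, put $x=(\theta_1+\theta_2)^2$ and $y=(\theta_1-\theta_2)^2$, so that $x+y=4\theta_P^2$. Equation~\eqref{Fz} gives $h_P\ge\frac32\cos\sqrt x+\frac12\cos\sqrt y$. The right side equals $h(\theta_P)$ at $y=0$. Its derivative in $y$ at fixed $x+y$ is
\[
\frac{3\sin\sqrt x}{4\sqrt x}-\frac{\sin\sqrt y}{4\sqrt y}\ge\frac{3\sin2\theta_c}{8\theta_c}-\frac14>0 .
\]
For $\theta_P>0$, equality in Eq.~\eqref{geo} therefore requires $\theta_1=\theta_2$ and $j=-1$. Then $\zeta$ is a superposition of $m=\pm2$ and $m=\mp1$. Up to a phase and a spin rotation it equals $(\cos\theta_P,0,0,\sin\theta_P,0)^T$, as it also does for $\theta_P=0$.

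\section*{Reduction to two components}

Let $f,g\ge0$ be Lipschitz and equal to $1/\sqrt2$ on the rim. Let $\pm\dd$ be any continuous, piecewise smooth director field on $\{g>0\}$ that turns uniformly through $\pi$ in $P_0$ along the rim. We show that
\begin{equation}
J_\kappa[f,g,\dd]\equiv\int_{B_R}\left(|\nabla f|^2+|\nabla g|^2+4g^2|\nabla\dd|^2+W_\kappa\right)\ge\ER(\kappa).
\label{J}
\end{equation}
We do so by constructing a phase $\chi'$ with $|\nabla\chi'|\le2|\nabla\dd|$ and $\chi'=\phi$ on the rim.

Fix a small $\delta>0$ and remove from the disc a closed polygonal neighborhood of $\{g=0\}$ contained in $\{g<\delta\}$. The remaining component that adjoins the rim is a disc with finitely many holes, whose closure we call $\Omega$. We use paths in $\Omega$ made of finitely many segments and arcs of the rim, and give them the length $\ell=2\int|\mathrm{d}\dd|$. Any loop along which $\dd$ reverses has $\ell\ge2\pi$. The rim is such a loop, and on it $\mathrm d\ell=\mathrm d\phi$. Call a hole odd if $\dd$ reverses around it. The number of odd holes is odd.

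We claim that there is one hole $H$ such that \emph{every} simple loop enclosing $H$ has $\ell\ge2\pi$. The argument adapts the uncrossing method used for minimum odd cuts in graphs~\cite{padberg}. Suppose instead that each hole is enclosed by a simple loop with $\ell<2\pi$. These loops form a finite planar graph, and their interiors are unions of faces that together cover all holes. Any two unions of faces satisfy
\[
\ell\big(\partial(U\setminus U')\big)+\ell\big(\partial(U'\setminus U)\big)\le\ell(\partial U)+\ell(\partial U'),
\]
as one checks edge by edge. If two of our sets share a face, we can therefore replace one of them by its difference with the other and keep its perimeter below $2\pi$. The union is unchanged, and the number of faces counted with multiplicity decreases. We arrive at disjoint sets that cover all holes, each of perimeter below $2\pi$. One of them contains an odd number of odd holes. Its boundary then contains a loop along which $\dd$ reverses, which is a contradiction.

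A closed path that winds $k$ times around $H$ splits into simple loops, at least $|k|$ of which enclose $H$. It therefore has $\ell\ge2\pi|k|$. Pass to the covering of $\Omega$ on which the polar angle about $H$ is single valued, and let $\mathrm{dist}$ be the infimum of $\ell$ over connecting paths. The rim lifts to a line parametrized by $\phi\in\mathbb{R}$. A path from $\phi_1$ to $\phi_2>\phi_1$ can be continued along this line to $\phi_1+2\pi k>\phi_2$, where its projection closes. Thus $\ell+(\phi_1+2\pi k-\phi_2)\ge2\pi k$, which shows that $\mathrm{dist}(\phi_1,\phi_2)=\phi_2-\phi_1$. McShane's extension formula~\cite{mcshane},
\[
\chi'(\mathbf r)=\inf_{\phi\in\mathbb{R}}\left[\phi+\mathrm{dist}(\mathbf r,\phi)\right],
\]
now defines a finite function that equals $\phi$ on the rim. It increases by $2\pi$ from one sheet to the next, and changes by at most $\ell$ along any path. Hence $e^{i\chi'}$ is single valued on $\Omega$, and $|\nabla\chi'|\le2|\nabla\dd|$ almost everywhere.

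Set $\chi'=0$ in the holes and $g_\delta=\max(g-\delta,0)/(1-\sqrt2\delta)$. Since $g_\delta$ vanishes near the edges of the holes, $(f,g_\delta e^{i\chi'})$ is admissible in Eq.~\eqref{two}. Thus $\ER(\kappa)\le J_\kappa[f,g_\delta,\dd]$, and $\delta\to0$ gives Eq.~\eqref{J} by dominated convergence.

For a spinor field $\Psi$, the pair $(f,ge^{i\chi})$ is also admissible in Eq.~\eqref{two}. Consequently
\begin{equation}
G_\kappa\equiv\tfrac12E^{(2)}_\kappa[f,ge^{i\chi}]+\tfrac12J_\kappa[f,g,\dd]\ge\ER(\kappa),
\label{G}
\end{equation}
and Eq.~\eqref{grad} gives
\begin{equation}
\int_{B_R}\left(|\nabla\Psi|^2+W_\kappa\right)\ge G_\kappa+\int_{f>g>0}(f-g)^2|\nabla\zeta|^2 .
\label{rem}
\end{equation}
This proves Eq.~\eqref{key}.

\section*{Ferromagnetic core at strong Zeeman shift}

Since $|\FF|\le2S$ and $\kappa_0+2c_2>0$, the Gross-Pitaevskii equation implies
\[
\tfrac12\nabla^2n=|\nabla\Psi|^2+c_nn(n-1)+2\kappa_0S^2+c_2|\FF|^2+|q|Z\ge c_nn(n-1).
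\]
The maximum principle gives $n\le1$. By Eq.~\eqref{alg},
\[
V=W_{\kappa_0+2c_2}-\frac{c_2}{2}\left(4S^2-|\FF|^2\right)+|q|Z\ge W_{\kappa_0+2c_2}+\left[|q|-\tfrac83\max(c_2,0)\right]Z .
\]
Under condition~\eqref{FM} the bracket is positive. Equation~\eqref{key} then gives $E_{\min}\ge\ER(\kappa_0+2c_2)$, with strict inequality unless $Z\equiv0$. This value is attained in the $m=\pm2$ sublevels, so $Z\equiv0$ for every minimizer.

Replacing $\psi_+$ by $|\psi_+|$ does not raise the energy. Hence $|\psi_+|$ solves its Gross-Pitaevskii equation and is strictly positive by the strong maximum principle. Equality of the two energies forces the phase of $\psi_+$ to be constant, and it is zero on the rim. This positivity, which holds for every minimizer of Eq.~\eqref{two}, is the filled-core property known from Ref.~\cite{ABM}. It completes the proof of (I).

\section*{Localization of the core}

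From now on we consider a sequence as in (II). We pass to subsequences freely, since Eq.~\eqref{main} follows if every subsequence has a further one along which it holds. Constants $C$ do not depend on the member of the sequence. This section applies both to minimizers of Eq.~\eqref{E} and to minimizers of Eq.~\eqref{two} with $\kappa\ge\kappa_0$ bounded, for which $V=W_\kappa$. It uses standard tools of Ginzburg-Landau theory~\cite{BBH,BMR,sandier,jerrard}.

A fixed two-component core gives $E\le\pi\ln R+C$. From $n\le1$ and elliptic estimates, $|\nabla\Psi|\le C$. For polar coordinates about any point we write $t=\ln r$, and $\oint$ for the integral over $\phi$. On any disc inside $B_R$ the Pohozaev identity reads
\begin{equation}
2\int_{B_r}V=\oint\left(|\partial_\phi\Psi|^2-|\partial_t\Psi|^2+r^2V\right).
\label{poh}
\end{equation}
Applied to $B_R$ itself it gives $\int V\le\pi/2$. We extend $\Psi$ outside $B_R$ by its rim values, constant along rays.

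Let $\eta(t)$ be the maximum on a circle of $1-2g^2=1-n+S\ge0$. The function $1-2g^2$ has bounded gradient and bounded $L^2$ norm. For $r\ge1$ we thus have $\eta^3\le Cr\oint(1-2g^2)^2$, and so $\int_1^\infty\eta^3\mathrm dr\le C$. H\"older's inequality gives, about any center,
\begin{equation}
\int_t^\infty\eta\,\mathrm dt'\le Ce^{-t/3},\qquad t\ge0 .
\label{eta}
\end{equation}
On a circle where $g>0$ and $\chi$ has winding $k$, Eq.~\eqref{grad} yields
\begin{equation}
\oint|\partial_\phi\Psi|^2\ge(1-\eta)\oint\left(\tfrac14|\partial_\phi\chi|^2+|\partial_\phi\dd|^2\right)\ge(1-\eta)\,\pi|k| .
\label{circ}
\end{equation}
Here the phase contributes at least $\pi k^2/2$, and for odd $k$ the director contributes at least $\pi/2$.

By the bounds on $\nabla\Psi$ and $\int V$, the set $g^2<1/4$ is covered by a bounded number of disjoint discs with radii between $1$ and $C$. Their windings $k_i$ are bounded and sum to $1$. Following Refs.~\cite{sandier,jerrard}, dilate the discs by a common factor $e^\tau$ for $0\le\tau\le\ln R$. Whenever two meet, replace them by one disc that contains both and whose radius is the sum of their radii. The discs stay inside $B_{CR}$ and sweep out a bounded number of disjoint annuli. Equations~\eqref{eta} and \eqref{circ} give
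\[
\pi\int_0^{\ln R}\sum_i|k_i|\,\mathrm d\tau\le\pi\ln R+C .
\]
The sum is always at least $1$, and is at least $3$ unless only one disc has nonzero winding. Hence at some $\tau\le C$ only one disc has nonzero winding. We take its center as the origin.

Apart from radii $r\le C$ and a set of radii of bounded total length, all circles about this origin have $g^2\ge1/4$ and unit winding. On them we define
\[
X(t)=\oint|\partial_\phi\dd|^2-\frac\pi2\ge0,\qquad Y(t)=\oint|\partial_t\dd|^2\le2\oint|\partial_t\Psi|^2 .
\]
Equation~\eqref{circ} gives $\oint|\partial_\phi\Psi|^2\ge(1-\eta)(\pi+X)$. The circles with $r<R$ thus account for an energy of at least $\pi\ln R-C$, and what remains is bounded:
\begin{equation}
\int^{\ln R}_0\left(X+\oint|\partial_t\Psi|^2\right)\mathrm dt\le C ,
\label{crude}
\end{equation}
with $X$ omitted on the exceptional circles. For the same reason the energy is bounded in every annulus $\rho<r<2\rho$.

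The origin lies at a distance $\rho_0\ge R/C$ from the exterior of $B_R$. Indeed, for $2\rho_0+C<r<\epsilon R$ a third of each circle lies outside $B_R$, and $\chi$ changes by only $O(\epsilon)$ on that arc. For a small fixed $\epsilon$, the nonexceptional circles then have $\oint|\partial_\phi\chi|^2\ge5\pi/2$ instead of $2\pi$. The extra energy is bounded only if $\ln[R/(\rho_0+1)]$ is.

A subsequence now converges locally, together with its gradient, to a solution $\Psi_\infty$ on the plane. Its potential $V_\infty$ is integrable and Lipschitz, so it tends to zero at infinity, and all large circles have unit winding. By Eq.~\eqref{crude}, $\oint|\partial_t\Psi_\infty|^2\to0$ along some sequence of radii. Equations~\eqref{poh} and \eqref{circ} then give $\int V_\infty\ge\pi/2$. The limit therefore retains all of the potential energy:
\begin{equation}
\lim_{\rho\to\infty}\ \limsup_{\Lambda\to\infty}\int_{r>\rho}V=0 .
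\label{tight}
\end{equation}
By the gradient bound, $V$ and $\eta$ are uniformly small outside a large fixed disc. In particular there are no exceptional circles there.

\section*{Energy of the rotated vortex}

Let $\theta$ minimize the braces in Eq.~\eqref{main}, and let $\psi_\pm$ minimize Eq.~\eqref{two} with $\kappa=\kappa_0+c_2h(\theta)^2/2$. We first show that, for large $\rho$,
\begin{equation}
\int_{r>\rho}S^2\le C\rho^{-2}.
\label{tail}
\end{equation}
Outside a fixed disc, the phase of $\psi_-$ obeys $\nabla\cdot(|\psi_-|^2\nabla\chi)=0$, with a coefficient uniformly close to $1/2$. For such equations, Meyers' estimate~\cite{meyers} bounds the $L^4$ average of $|\nabla\chi|$ on a disc by a constant times its $L^2$ average on the doubled disc. At the rim it holds with an added term $C/R$ from the boundary values. The energy in each dyadic annulus is bounded, so summation gives $\int_{r>\rho}|\nabla\chi|^4\le C\rho^{-2}$.

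The deviation $\varepsilon=(\psi_+,|\psi_-|)-(1,1)/\sqrt2$ vanishes on the rim and satisfies
\[
-\nabla^2\varepsilon+\tfrac12\partial_\varepsilon W_\kappa=-\left(0,\,|\psi_-||\nabla\chi|^2\right).
\]
It is small in this region, so $\varepsilon\cdot\partial_\varepsilon W_\kappa\ge|\varepsilon|^2/C$. Multiply by $\omega^2\varepsilon$, where the cutoff $\omega$ rises from $0$ at $r=\rho/2$ to $1$ at $r=\rho$. Integration by parts and Young's inequality give
\[
\int\omega^2|\varepsilon|^2\le C\int|\nabla\omega|^2|\varepsilon|^2+C\int\omega^2|\nabla\chi|^4\le C\rho^{-2},
\]
which proves Eq.~\eqref{tail}.

Now insert a position-dependent angle $\vartheta$ into Eq.~\eqref{family}. The cross terms in the gradient energy cancel, and exactly
\begin{equation}
E[\Psi^\vartheta]=\ER(\kappa)+\int\left\{n|\nabla\vartheta|^2+3|q|n\sin^2\vartheta+\frac{c_2}{2}\left[h(\vartheta)^2-h(\theta)^2\right]S^2\right\}.
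\label{trial}
\end{equation}
Take $\vartheta=\theta$ for $r<\Lambda$, $\vartheta=0$ for $r>\xi_q/\Lambda$, and $\vartheta$ linear in $\ln r$ in between. The rim values are unchanged. The first term in the integral contributes at most $2\pi\theta^2/(\Lambda-2\ln\Lambda)$. The other two are $O(\Lambda^{-2})$, by $|q|=\xi_q^{-2}$ and Eq.~\eqref{tail}. This proves the upper bound in Eq.~\eqref{main}.

\section*{Lower bound at weak Zeeman shift}

Let $\Psi$ minimize Eq.~\eqref{E}. The upper bound, evaluated at $\theta_c$, gives $E\le\ER(\kappa_0)+C/\Lambda$. By Eqs.~\eqref{G} and \eqref{rem}, each of the nonnegative quantities
\begin{equation}
G_{\kappa_0}-\ER(\kappa_0),\qquad \int_{f>g>0}(f-g)^2|\nabla\zeta|^2,\qquad c_2\int|\FF|^2,\qquad |q|\int Z
\label{small}
\end{equation}
is at most $C/\Lambda$.

We first identify the limit. By the first of these bounds, the pair $(f,ge^{i\chi})$ minimizes $E^{(2)}_{\kappa_0}$ to within $C/\Lambda$. Its first variation along any fixed test function therefore tends to zero. The pair is uniformly Lipschitz, so its limit $(\psi_+,\psi_-)$ solves the two-component equations. The strong maximum principle gives $\psi_+>0$, and $\psi_-$ has a zero because it has unit winding. Near this zero $f-g$ is bounded below, and the zero set of the analytic function $\Theta$ has measure zero. The second bound then makes the limit of $\zeta$ constant there. Thus
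\begin{equation}
\Psi_\infty=\psi_+\zeta+\psi_-\bar\zeta,\qquad\zeta\ \text{constant},
\label{limit}
\end{equation}
on an open set, and by analyticity on the whole plane. From here on $P$ denotes the plane of this $\zeta$.

We next show that turning from $P$ to $P_0$ has a definite cost: for every $\kappa>0$,
\begin{equation}
G_\kappa\ge\ER(\kappa)+\frac{2\pi\theta_P^2-o(1)}{\Lambda},
\label{bend}
\end{equation}
with an error independent of $\kappa$. The idea is to remove the turning from $\dd$, leave $f$, $g$, and $\chi$ unchanged, and apply Eq.~\eqref{J} to the new director. We work in the region $t_0\le t\le L=\Lambda-C$, where the constants are chosen so that it lies inside $B_R$ and has $\eta\le1/2$.

On each circle $\dd$ is antiperiodic, and $X=\oint(|\partial_\phi\dd|^2-\frac14|\dd|^2)$. This quadratic form vanishes on the Fourier modes $\pm1/2$ and controls the $H^1$ norm of all the others. Its zeros of unit length form the compact manifold
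\[
\Sigma=\left\{\ee_1\cos\tfrac\phi2+\ee_2\sin\tfrac\phi2:\ \ee_1,\ee_2\in\mathbb{R}^5\text{ orthonormal}\right\}.
\]
If $X$ is small, the condition $|\dd|=1$ makes the two lowest Fourier coefficients orthonormal up to $O(\sqrt X)$. The loop is then within $C\sqrt X$ of some $\dd^*\in\Sigma$ in $H^1$. Interpolating linearly from $\dd$ to $\dd^*$ over a unit interval of $t$, and normalizing, gives loops that remain this close to $\dd^*$. Since $\dd^*$ is in the kernel of the form, these loops have $X+Y$ at most $C$ times the initial $X$.

Suppose that $X(t_1)$ and $X(t_2)$ are small, with $t_2\ge t_1+2$. For $t<t_1$, rotate $\dd$ by a constant element of $\SO(5)$ that takes $\dd^*(t_1)$ to $\dd^*(t_2)$. This does not change $|\nabla\dd|$. For $t_1<t<t_2$, replace $\dd$ by the fixed loop $\dd^*(t_2)$, with the interpolation above at both ends. The term $\int2g^2|\nabla\dd|^2$ of $G_\kappa$ in this annulus was at least $\int(1-\eta)(\pi/2+X+Y)\,\mathrm dt$. It is now at most $\pi(t_2-t_1)/2+C[X(t_1)+X(t_2)]$. The new director still obeys Eq.~\eqref{J}. With Eq.~\eqref{eta} we conclude that
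\begin{equation}
G_\kappa-\ER(\kappa)\ge\int_{t_1}^{t_2}(1-\eta)(X+Y)\,\mathrm dt-C\left[X(t_1)+X(t_2)+e^{-t_1/3}\right].
\label{surg}
\end{equation}

We use this inequality twice. Let $D(\tau)=\int_\tau^{L-\tau}(X+Y)\,\mathrm dt$ for $t_0\le\tau\le L/4$. It is bounded, by Eq.~\eqref{crude}. For a large fixed $K$, choose $t_1\in[\tau,\tau+K]$ and $t_2\in[L-\tau-K,L-\tau]$ with $X(t_1)+X(t_2)\le D(\tau)/K$. Equation~\eqref{surg} at $\kappa=\kappa_0$ gives $D(\tau+K)\le\frac12D(\tau)+C(\Lambda^{-1}+e^{-\tau/3})$. Iteration yields, for some $\nu>0$,
\begin{equation}
D(\tau)\le C\left(\Lambda^{-1}+e^{-\nu\tau}\right).
\label{decay}
\end{equation}
We can now choose $t_1$ and $L-t_2$ in $[\Lambda^{1/4},2\Lambda^{1/4}]$ so that $X(t_1)+X(t_2)=O(\Lambda^{-5/4})$. Between them $\eta\to0$ uniformly, by Eq.~\eqref{tight}. A second use of Eq.~\eqref{surg}, with the Cauchy-Schwarz inequality, gives
\begin{equation}
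\Lambda\left[G_\kappa-\ER(\kappa)\right]\ge[1-o(1)]\left(\int_{t_1}^{t_2}\sqrt Y\,\mathrm dt\right)^2-o(1).
\label{length}
\end{equation}
The integral is the length of the path $t\mapsto\dd(t,\cdot)$ in $L^2(0,2\pi)$.

To find the ends of this path, fix a large $T$. At $t=T$ the limiting director lies in $P$, by Eq.~\eqref{limit}. On $[L-T-1,L-T]$ the factor $|q|r^2$ is bounded below. The last bound in Eq.~\eqref{small}, with Eq.~\eqref{Z}, therefore provides a $t'$ in this interval with $\oint|\dd_\perp|^2\to0$. Summing the square root of Eq.~\eqref{decay} over unit intervals shows that the path lengths from $T$ to $t_1$ and from $t_2$ to $t'$ are at most $C(\Lambda^{-1/4}+e^{-\nu T/2})$. Let $\Lambda\to\infty$ and then $T\to\infty$. Up to $o(1)$ in $L^2$, the loop at $t_1$ lies in $P$ and the loop at $t_2$ lies in $P_0$.

By Eq.~\eqref{decay}, every unit interval in $[t_1,t_2]$ contains a point with $X\le C/\Lambda$ and carries a path length of at most $C\Lambda^{-1/2}$. The whole path thus stays within $C\Lambda^{-1/2}$ of $\Sigma$. Nearest-point projection onto $\Sigma$ increases its length by at most a factor $1+o(1)$. The $L^2$ metric on $\Sigma$ is $\pi(|\mathrm d\ee_1|^2+|\mathrm d\ee_2|^2)$. This is at least $\pi$ times the standard metric on the Grassmannian of planes, in which the distance from $P$ to $P_0$ is $(\theta_1^2+\theta_2^2)^{1/2}$~\cite{wong}. The squared length in Eq.~\eqref{length} is therefore at least $2\pi\theta_P^2-o(1)$, which proves Eq.~\eqref{bend}.

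It remains to add the spin interaction, using $E\ge G_{\kappa_0}+\frac{c_2}{2}\int|\FF|^2$. If $c_2\Lambda$ stays bounded, Eqs.~\eqref{tight} and \eqref{limit} give $\int|\FF|^2=h_P^2\int S^2+o(1)$. If $c_2\Lambda\to\infty$, the third bound in Eq.~\eqref{small} gives $\int|\FF|^2\to0$, and hence $h_P=0$. In both cases Eq.~\eqref{bend} yields
\begin{equation}
E_{\min}\ge\ER\!\left(\kappa_0+\frac{c_2}{2}h_P^2\right)+\frac{2\pi\theta_P^2}{\Lambda}-o\!\left(\frac1\Lambda\right).
\label{low}
\end{equation}
Since $\ER$ is nondecreasing, comparison with the upper bound at $\theta_c$ gives $\theta_P\le\theta_c$. Equation~\eqref{geo} then proves the lower bound in Eq.~\eqref{main}.

Finally, equality holds in Eq.~\eqref{geo}. If $c_2\Lambda\to\infty$, then $h_P=0$ forces $\theta_P=\theta_c$. If $c_2\Lambda\to0$, comparison with $\theta=0$ gives $\theta_P=0$. In the remaining case we use $\ER(\kappa')-\ER(\kappa)\ge(\kappa'-\kappa)\int S^2$, with $S$ taken from a minimizer at $\kappa'>\kappa$. This integral is bounded below, because a limit of two-component minimizers has $\psi_+>0$ at a zero of $\psi_-$. A strict inequality $h_P>h(\theta_P)$ would thus put Eq.~\eqref{low} above the upper bound by a fixed multiple of $1/\Lambda$. The equality case of Eq.~\eqref{geo} turns Eq.~\eqref{limit} into Eq.~\eqref{family} with $\theta=\theta_P$. This completes the proof of (II).

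\section*{Phase boundary and twofold core}

Extension by the rim values shows that $\ER(\kappa)-\pi\ln R$ is nonincreasing in $R$, and we have seen that it is bounded below. Hence $Q$ exists. Each $\ER$ is a minimum of affine functions of $\kappa$, so it is concave, and $\int S^2$ for any minimizer is a supporting slope. Where $Q'(\kappa_0)$ exists, concavity makes these slopes converge to $Q'(\kappa_0)$ as $R\to\infty$ and $\kappa\to\kappa_0$. Since $\int W_{\kappa_0}\to\pi/2$ and $\int S^2$ is bounded below, $w$ is the stated fraction and $0<w\le1$.

Write $Q_{c_n}$ to show the dependence on $c_n$. Using the minimizer for $c_n$ as a trial state for $c_n/2$ gives $\frac\pi2(1-w)\le2(Q_{c_n}-Q_{c_n/2})$. The function $Q_{c_n}$ is nondecreasing, and is bounded above by the energy of a fixed core with $n\equiv1$. Thus $w\to1$ as $c_n\to\infty$.

Under the assumption of (III) we have $c_2\to0$, and uniformly in $\theta$
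\[
\Lambda\left[\ER\!\left(\kappa_0+\tfrac12c_2h^2\right)-\ER(\kappa_0)\right]=\frac{\pi wc_2\Lambda}{4\kappa_0}h^2+o(1)\to\frac{\pi\lambda}{6}h^2 .
\]
This gives Eq.~\eqref{landau}, and by Eq.~\eqref{low} the limiting angle minimizes the bracket there. The derivative of the bracket is
\[
2\theta\left[1-\lambda\,\frac{h(\theta)}{2}\,\frac{\sin2\theta}{2\theta}\right].
\]
The product multiplying $\lambda$ decreases strictly from $1$ to $0$ on $[0,\theta_c]$, and equals $1-\frac{13}{6}\theta^2+O(\theta^4)$ for small $\theta$. This proves (III) and the behavior near threshold.

To test the FM core, apply Eq.~\eqref{trial} with $\theta=0$, so that $\kappa=\kappa_0+2c_2$. Let $\vartheta$ have the same logarithmic profile as before, with a small amplitude $\vartheta_0$. To second order in $\vartheta_0$ the energy changes by
\[
\int\left(n|\nabla\vartheta|^2+3|q|n\vartheta^2-6c_2S^2\vartheta^2\right)\le\frac{2\pi\vartheta_0^2}{\Lambda}\left[1-\lambda+o(1)\right],
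\]
which is negative for $\lambda>1$.

States with $\psi_{\pm1}=0$ correspond to the subspace $\mathbb{R}^3$ spanned by $P_0$ and the $m=0$ direction. The Gross-Pitaevskii equation preserves this subspace, and the proof of Eq.~\eqref{low} applies with $\SO(3)$ in place of $\SO(5)$. Any plane in $\mathbb{R}^3$ meets $P_0$ in a line, so $\theta_2=0$ and $h_P=2\cos\theta_1$. For fixed $c_2>0$ we again have $h_P=0$, and hence $\theta_1=\pi/2$. Equation~\eqref{low} becomes
\[
E_\gamma\ge\ER(\kappa_0)+\frac{\pi^3}{4\Lambda}-o\!\left(\frac1\Lambda\right).
\]

For the matching upper bound, take the two-component minimizer at $\kappa_0$. Rotate one of two orthonormal vectors $\uu_i\in P_0$ toward $m=0$ by an angle $\vartheta$, with the logarithmic profile and amplitude $\pi/2$. The added gradient energy is $\int|\uu_i\cdot\Psi|^2|\nabla\vartheta|^2$. The two choices of $i$ sum to $\int n|\nabla\vartheta|^2$, so one of them costs at most $\pi^3/(4\Lambda)+o(1/\Lambda)$. The Zeeman and spin terms are $O(\Lambda^{-2})$ as before. Subtracting $E_{\min}=\ER(\kappa_0)+2\pi\theta_c^2/\Lambda+o(1/\Lambda)$ gives Eq.~\eqref{split}.

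\end{document}
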